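\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\ff}{\mathfrak f}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mn}{\mathbf M}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
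\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Left}{Left}
\numberwithin{equation}{section}

\title{\large\sc THE STRUCTURE OF STRONGLY CONNECTED DIFFERENTIAL ALGEBRAIC GROUPS AND ISOMONODROMY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent\textit{Abstract}\quad
We prove a structure theorem for linear differential algebraic groups of any differential type, with any number of derivations. A strongly connected group of differential type $d$ is, modulo its center, a direct product of groups of matrices over fields of constants, each field consisting of the first integrals of a foliation of codimension $d$. The factors lift to commuting subgroups of the Zariski closure. Results of this kind were known for reductive groups and for groups of type $0$; ours also covers unipotent, solvable and mixed groups. For parameterized linear differential equations, it shows that, apart from an extension of lower type and one central extension, a Galois group of type $d$ always comes from equations that are isomonodromic along foliations of codimension $d$. The main tool is a description of all bilinear expressions in solutions of linear partial differential equations that do not raise the differential type.

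\smallskip\noindent\textit{Keywords:} differential algebraic groups; parameterized differential Galois theory; isomonodromy; characteristic varieties

\smallskip\noindent\textit{Mathematics subject classification:} Primary 12H05; Secondary 13N10, 20G15, 34M56\par}

\section{Introduction}

The parameterized Picard--Vessiot (PPV) theory of Cassidy and Singer \cite{CSGalois} attaches a Galois group $G$ to a linear system $\partial Y=AY$ whose coefficients depend on $m$ parameters. This group is a linear differential algebraic group (LDAG): its matrices are cut out by algebraic partial differential equations in the parameters. The first measure of its size is the differential type $\tau(G)\Le m$. Informally, a general element of $G$ depends on arbitrary functions of $\tau(G)$ variables. The inequality $\tau(G)<m$ says that the solutions of the system are differentially algebraic in the parameters.

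There is one evident reason for the type to be small. Let $\U$ be a differentially closed field with derivations $\Delta=\{\partial_1,\ldots,\partial_m\}$. By a \emph{foliation} we mean a $\U$-subspace $\ff$ of $\U\partial_1+\ldots+\U\partial_m$ that is closed under the bracket. Its field of constants is denoted by $\U^\ff$. If the system is isomonodromic along a foliation $\ff$ of codimension $d$, then $G$ consists of matrices over $\U^\ff$, and so $\tau(G)\Le d$. We call an LDAG \emph{$\ff$-constant} if it is isomorphic to such a group. One can now ask a question about groups, {\em Which LDAGs of type $d$ are built from $\ff$-constant ones?}, and a question about equations, {\em To what extent is isomonodromy the only cause of small differential type?}

Commutative groups have to be set aside, since the solutions of any linear partial differential equation form one. For other groups, answers are known in several cases. Cassidy's classification \cite{CassidyClass} shows that a simple LDAG is the group of $\U^\ff$-points of a simple algebraic group. It underlies the theory of reductive LDAGs \cite{MO,MOSred}. For one derivation, a connected group of type $0$ is constant modulo its center \cite{Buium,KP}. Minchenko, Ovchinnikov and Singer \cite{MOS} showed that a PPV-group over $\U(x)$ with constant reductive quotient has type at most $0$, and they computed the PPV-groups of type $0$. Foliations adapted to the reductive quotient were used for second order equations in \cite{Arreche}. Finally, Cassidy and Singer \cite{CSJH} introduced strongly connected and almost simple groups, and the non-commutative almost simple groups were then determined in \cite{Freitag,Minchenko}. These results leave open how a unipotent radical of intermediate type $0<d<m$ is put together and how the rest of the group acts on it.

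In this paper, we answer both questions. An LDAG is strongly connected if it has no proper closed subgroup whose coset space has smaller type. Every LDAG has a normal series whose factors are a finite group and at most $m+1$ strongly connected groups. We prove the following (Theorem~\ref{thm:main}).

\smallskip\noindent
{\em Let $G$ be a strongly connected LDAG of type $d$, with Zariski closure $H$. Then there are distinct foliations $\ff_1,\ldots,\ff_r$ of codimension $d$ such that $G/Z(G)$ is a direct product of $\ff_i$-constant groups. Moreover, there are pairwise commuting $\ff_i$-constant subgroups $H_i\subset H$ such that}
$$G\cdot Z(H)=H_1\cdots H_r\cdot Z(H).$$

\noindent
Thus, everything in $G$ that does not come from a field of constants is central. The first statement extends to non-linear groups (Corollary~\ref{cor:nonlinear}). In Galois theory, we obtain that a PPV-extension of type $d$ consists of an extension of smaller type, a compositum of systems that are isomonodromic along foliations of codimension $d$, and a central extension (Theorem~\ref{thm:ppv}). This holds for systems of any order and over any base field whose $\partial$-constants are differentially closed. The theorem reduces the non-commutative structure in type $d$ to that of groups of full type over the fields $\U^\ff$. We do not classify the latter groups, and for $d=m$ the statement is empty.

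The difficulty is the following. In type $0$, the adjoint action is an action on a finite-dimensional vector space over the constants, and this gives the result at once. Products also cause no trouble there: the products of elements of two subgroups of $\Ga$ of type $0$ generate a group of type $0$, a fact on which the proof in \cite{MOS} relies. In positive type, there is no field of constants to start from, and products usually raise the type. However, a commutator in $G$ is a product that does \emph{not} raise the type. We determine all such products in Theorem~\ref{thm:tensor}, and the foliations come out of this. The proof uses two standard devices from the theory of $D$-modules, microlocalization and weighted filtrations (see \cite{Bjork,Laurent}), which we develop in the elementary form that we need, together with Gabber's involutivity theorem \cite{Gabber}. Relations between subgroups of $\Ga$ and fields of constants were studied earlier, by model-theoretic methods, in \cite{MPS,Suer}.

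The paper is organized as follows. In \S\ref{sec:LDAG}, we collect the facts on modules and groups that we use, prove Theorem~\ref{thm:tensor}, and then deduce Theorem~\ref{thm:main}. In \S\ref{sec:PPV}, we apply these results to PPV-extensions and give examples.

\section{Linear Differential Algebraic Groups}\label{sec:LDAG}

\subsection{Differential Algebra}

Throughout, $\U$ is a differentially closed field of characteristic zero with commuting derivations $\Delta=\{\partial_1,\ldots,\partial_m\}$. Unmarked tensor products are over $\U$. Let $D=\U[\Delta]$ be the ring of linear differential operators, filtered by the spaces $D_{\Le s}$ of operators of order at most $s$. We write $\sigma$ for the principal symbol, so that
$$\gr D=\U[\xi_1,\ldots,\xi_m],\qquad \xi_i=\sigma(\partial_i).$$
The symbol identifies $T=\U\partial_1+\ldots+\U\partial_m$ with the space of linear forms on $\U^m$.

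Modules are left modules. Let $M$ be a finitely generated $D$-module with a good filtration $(M_{\Le s})$. For large $s$, $\dim_\U M_{\Le s}$ is a polynomial in $s$. Its degree $\tau(M)$ is the \emph{type} of $M$, with $\tau(0)=-\infty$. The support $\Sigma(M)\subset\U^m$ of $\gr M$ is the \emph{characteristic variety}; it does not depend on the good filtration and has dimension $\tau(M)$.

Fix $d\Ge0$ and suppose that $\tau(M)\Le d$. Let $a_d(M)$ be the coefficient of $s^d/d!$ in the above polynomial, and let $\Ch(M)$ be the set of $d$-dimensional irreducible components of $\Sigma(M)$. For a submodule $M'$,
$$a_d(M)=a_d(M')+a_d(M/M'),\qquad \Ch(M)=\Ch(M')\cup\Ch(M/M').$$
The conditions $\tau(M)<d$, $a_d(M)=0$ and $\Ch(M)=\varnothing$ are equivalent. We say that $M$ is \emph{pure of type $d$} if all its nonzero submodules have type $d$.

The $D$-linear maps $M\to\U$ separate the elements of $M$. Indeed, the symmetric algebra of $M$ is a differentially finitely generated domain, and $\U$ is differentially closed. The tensor product $M\otimes N$ of two $D$-modules is a $D$-module by the Leibniz rule. It is usually not finitely generated.

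\begin{definition}
A \emph{foliation} is a $\U$-subspace $\ff\subset T$ with $[\ff,\ff]\subset\ff$. We denote its annihilator in $\U^m$ by $\ff^\perp$, and the subring of $D$ generated by $\U$ and $\ff$ by $\U[\ff]$. An element $u$ of a $D$-module $M$ is \emph{$\ff$-finite} if $\dim_\U\U[\ff]u<\infty$. We let $M_\ff$ be the set of $\ff$-finite elements, and $M^\ff$ the set of elements killed by $\ff$.
\end{definition}

The field $\U^\ff$ is algebraically closed. If $\ff$ has codimension $d$, then, after reordering $\Delta$, it has a basis
\begin{equation}\label{eq:basis}
\delta_j=\partial_j+\sum_{i=1}^d c_{ji}\partial_i,\qquad d<j\Le m.
\end{equation}
The brackets $[\delta_j,\delta_k]$ lie in $\U\partial_1+\ldots+\U\partial_d$, and so they vanish.

\begin{lemma}\label{lem:finite}
Let $\ff$ be a foliation, $F=\U^\ff$, and $M$ a $D$-module. Then
\begin{enumerate}
\item $M_\ff$ is a submodule of $M$;
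\item $M_\ff=\U\otimes_F M^\ff$;
\item if $M$ is finitely generated and $M=M_\ff$, then $\Sigma(M)\subset\ff^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\subset M$ be a finite-dimensional $\ff$-stable subspace. Since $[T,D_{\Le s}]\subset D_{\Le s}$, each space $D_{\Le s}V$ is $\ff$-stable. This proves (1). If $V$ generates $M$, these spaces form a good filtration for which the symbols of $\ff$ act as zero. This proves (3).

By \eqref{eq:basis}, $D$ is a free right $\U[\ff]$-module on the monomials in $\partial_1,\ldots,\partial_d$. Hence $V$ embeds in the finitely generated $D$-module $D\otimes_{\U[\ff]}V$. As maps to $\U$ separate elements, $V$ embeds $\U[\ff]$-linearly in some $\U^k$. The reduced echelon basis of an $\ff$-stable subspace of $\U^k$ is killed by $\ff$. So $M^\ff$ spans $M_\ff$. Applying $\ff$ to a shortest linear relation shows that $F$-independent elements of $M^\ff$ are $\U$-independent.
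\end{proof}

If $M$ is pure of type $d$, then (3) shows that the sum of the $M_\ff$, over all foliations of codimension $d$, is direct and has finitely many nonzero terms.

\subsection{Linear Differential Algebraic Groups: Type and Constants}

An LDAG is a Kolchin-closed subgroup $G\subset\GL_n(\U)$. Its coordinate ring $\U\{G\}$ is a differential Hopf algebra, differentially generated by the entries of the coordinate matrix $X$ and by $1/\det X$. Subgroups called closed are Kolchin-closed, and $Z(G)$ is the center of $G$. We use freely that homomorphisms have closed images, that injective homomorphisms are isomorphisms onto their images, and that quotients by closed normal subgroups are LDAGs \cite{Cassidy,CassidyRep}.

\subsubsection{Strongly connected groups.}
The \emph{differential type} $\tau(G)$ is the degree of the Kolchin polynomial of $G$, and the \emph{typical dimension} is its normalized leading coefficient \cite{Kol,KolDAG}.

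\begin{definition}\cite[Definition~2.6]{CSJH}
An infinite LDAG $G$ is \emph{strongly connected} if no proper closed subgroup has the same type and typical dimension as $G$. Equivalently, $\tau(G/G')=\tau(G)$ for all proper closed subgroups $G'$.
\end{definition}

We need the following facts from \cite[\S2.2]{CSJH}. An infinite LDAG $G$ has a normal strongly connected subgroup $G_0$, its \emph{strong identity component}, with $\tau(G/G_0)<\tau(G)=\tau(G_0)$. Strongly connected groups are connected. Finite products and nontrivial quotients of strongly connected groups of type $d$ are strongly connected of type $d$.

\subsubsection{The cotangent module.}
Let $\mm\subset\U\{G\}$ be the ideal of functions vanishing at the identity $e$. We call the $D$-module
$$M_G=\mm/\mm^2$$
the \emph{cotangent module} of $G$. It is generated by the entries of $X-e$.

The derivatives of order at most $s$ of the entries of $X$ generate, together with $1/\det X$, a Hopf subalgebra of $\U\{G\}$. For large $s$, its Krull dimension is the value of the Kolchin polynomial at $s$. In characteristic zero, algebraic groups are smooth and surjective homomorphisms are surjective on Lie algebras. Therefore:
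\begin{enumerate}
\item The Hilbert polynomial of $M_G$ is the Kolchin polynomial of $G$. In particular, $\tau(M_G)=\tau(G)$, and $a_{\tau(G)}(M_G)$ is the typical dimension of $G$.
\item A surjective homomorphism $G\to Q$ induces an injection $M_Q\to M_G$.
\end{enumerate}
Also, $M_{G\times G'}=M_G\oplus M_{G'}$.

\subsubsection{Groups that are constant along a foliation.}

\begin{definition}
An LDAG is \emph{$\ff$-constant} if it is isomorphic to a closed subgroup of $\GL_N(\U^\ff)$ for some $N$.
\end{definition}

\begin{lemma}\label{lem:constant}
Let $G$ be an LDAG, and let $\ff$ be a foliation of codimension $d$.
\begin{enumerate}
\item Let $f_1,\ldots,f_k\in\U\{G\}^\ff$. In a suitable basis, the representation of $G$ on the span of the right translates of the $f_j$ takes values in $\GL_N(\U^\ff)$.
\item $G$ is $\ff$-constant if and only if all elements of $\U\{G\}$ are $\ff$-finite.
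\item Closed subgroups, quotients and finite products of $\ff$-constant groups are $\ff$-constant. If $G$ is $\ff$-constant, then $\tau(G)\Le d$ and $\Ch(M_G)\subset\{\ff^\perp\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The span in (1) is finite-dimensional. Translations commute with $D$, so all translates of the $f_j$ are killed by $\ff$. In a basis consisting of translates, any other translate therefore has coordinates in $\U^\ff$.

The $\ff$-finite functions form a differential subalgebra, which gives the ``only if'' part of (2). Conversely, by Lemma~\ref{lem:finite}, we can choose $f_j\in\U\{G\}^\ff$ whose span contains the entries of $X$. The representation in (1) is then faithful. Part (3) follows from (2) and Lemma~\ref{lem:finite}(3).
\end{proof}

\subsection{Products that preserve the differential type}

An element of $M\otimes N$ is a bilinear differential expression in the solutions of two linear systems, and the submodule that it generates records the linear equations that this expression satisfies. In this section, we will show

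\begin{theorem}\label{thm:tensor}
Let $M$ and $N$ be finitely generated $D$-modules that are pure of type $d$, and let $B\in M\otimes N$. If $\tau(DB)\Le d$, then
$$B\in\bigoplus_\ff M_\ff\otimes N_\ff,$$
where $\ff$ runs over the foliations of codimension $d$.
\end{theorem}

The proof depends on three lemmas, which we need for two kinds of filtered rings $E$:
\begin{enumerate}
\item[(a)] $E=D$, filtered by order;
\item[(b)] $E=\U[\partial_1,\ldots,\partial_d,\delta]$, where $\delta=\partial_j+\sum_{i\Le d}c_i\partial_i$ and $j>d$. Here $\U$ has weight $0$, the derivations $\partial_1,\ldots,\partial_d$ have weight $q$, and $\delta$ has weight $p$, for positive integers $p$ and $q$.
\end{enumerate}
In case (b), $[\delta,\partial_i]\in\U\partial_1+\ldots+\U\partial_d$. So in both cases $S=\gr E$ is a commutative polynomial ring, graded by positive weights. We define $\Sigma$, $\tau$, $\Ch$ and purity for $E$-modules as before. The number $\tau(M)$ is the degree of growth of $\dim M_{\Le s}$ and does not depend on the weights, while $\Sigma(M)$ may depend on them. In the three lemmas, $\ord$ and $\sigma$ refer to the filtration of $E$, and all modules $M$, $N$ are finitely generated over $E$ and have type at most $d$.

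For an irreducible $d$-dimensional weighted cone $\Lambda$, we say that $M$ is \emph{$\Lambda$-pure} if $\Lambda\in\Ch(M')$ for every nonzero submodule $M'\subset M$.

\begin{lemma}\label{lem:micro}
Let $M\ne0$ be $\Lambda$-pure, and let $\pp\subset S$ be the ideal of $\Lambda$. Then $M$ has an exhaustive and separated $\mathbb Z$-filtration, compatible with that of $E$, whose associated graded module has $\pp$ as its only associated prime.
\end{lemma}

\begin{proof}
Fix a good filtration of $M$, with order function $\ord$ and graded module $\gr M$. Since $\pp$ is minimal in the support of $\gr M$, there is a homogeneous $f\in S\setminus\pp$ that lies in all the other associated primes. Then $\pp$ is the only associated prime of the localization $(\gr M)_f$. Choose $P\in E$ with $\sigma(P)=f$, let $w=\ord P$, and set
$$\nu_n(u)=\ord(P^nu)-nw,\qquad \nu(u)=\lim_{n\to\infty}\nu_n(u)\in\mathbb Z\cup\{-\infty\}.$$
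The limit exists because $\nu_n(u)$ is non-increasing in $n$. Clearly $\nu(u+v)\Le\max\{\nu(u),\nu(v)\}$.

Let $0\ne A\in E$. Since $S$ is commutative, $(\ad P)^k(A)$ has order at most $\ord A+k(w-1)$. Hence the $k$th term of
$$P^nAu=\sum_{k=0}^n\binom nk(\ad P)^k(A)\,P^{n-k}u$$
has order at most $nw+\ord A+\nu_{n-k}(u)-k$. Let $a\Ge\nu(u)$ be an integer, and choose $n_0$ with $\nu_{n_0}(u)\Le a$. If $n$ is large, then $\nu_{n-k}(u)-k<a$ for all $1\Le k\Le n$: this is clear if $n-k\Ge n_0$, and otherwise $k$ is large. Thus
\begin{equation}\label{eq:commute}
\ord(P^nAu-AP^nu)<nw+\ord A+a\qquad\text{for all large }n.
\end{equation}
It follows that $\nu(Au)\Le\ord A+\nu(u)$. So $\nu$ defines an exhaustive compatible filtration.

The elements with $\nu(u)=-\infty$ form a submodule $M'$. Suppose that $M'\ne0$. Then $\pp$ is in the support of $\gr M'\subset\gr M$, so there is $u\in M'$ with $f^n\sigma(u)\ne0$ for all $n$. But then $\nu(u)=\ord u$, a contradiction. So the filtration is separated.

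For $u\ne0$, the sequence $\nu_n(u)$ is eventually constant. Therefore $f^{-n}\sigma(P^nu)$ is a nonzero element of $(\gr M)_f$ that does not depend on $n$ for large $n$. This embeds the graded module of $\nu$ in $(\gr M)_f$, and the embedding is $S$-linear by \eqref{eq:commute}.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $M$ be $\Lambda$-pure and $N$ be $\Lambda'$-pure. If there is a nonzero $B\in M\otimes N$ with $\tau(EB)\Le d$, then $\Lambda=\Lambda'$, and this cone is a linear subspace.
\end{lemma}

\begin{proof}
Filter $M$ and $N$ as in Lemma~\ref{lem:micro}. Let $\bar M$ and $\bar N$ be the graded modules, and let $\pp$ and $\pp'$ be their associated primes. Every finite-dimensional subspace of $M$ or $N$ has a basis with linearly independent symbols. Hence the tensor product filtration of $M\otimes N$ is separated, and its graded module is $\bar M\otimes\bar N$. By the Leibniz rule, $g(\xi)\in S$ acts on it as $g(\xi+\xi')\in S\otimes S$, where $\xi$ and $\xi'$ denote the variables of the two factors.

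The module $\bar M$ is the union of the submodules $\bar M_i$ killed by $\pp^i$. Each $\bar M_{i+1}/\bar M_i$ is torsion-free over $S/\pp$, and so embeds in a vector space over the fraction field $\kappa(\pp)$. The same holds for $\bar N$. Thus $\bar M_i\otimes\bar N_j$ has a finite filtration whose quotients embed in free modules over $\kappa(\pp)\otimes\kappa(\pp')$. This ring is a domain because $\U$ is algebraically closed. Consequently, a polynomial that does not vanish identically on $\Lambda\times\Lambda'$ acts injectively on $\bar M\otimes\bar N$.

Let $\mathfrak r\subset S$ be the homogeneous ideal of the Zariski closure $\Lambda''$ of $\Lambda+\Lambda'$. We have shown that $g\sigma(B)\ne0$ for all $g\notin\mathfrak r$. Hence an operator whose symbol is not in $\mathfrak r$ does not kill $B$. Lifting a homogeneous basis of $S/\mathfrak r$ to $E$, we obtain
$$\dim_\U E_{\Le s}B\Ge\dim_\U(S/\mathfrak r)_{\Le s}.$$
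Therefore $\dim\Lambda''\Le d$. But $\Lambda''$ is irreducible, and it contains $\Lambda$ and $\Lambda'$ because both contain $0$. So $\Lambda=\Lambda''=\Lambda'$ and $\Lambda+\Lambda\subset\Lambda$. If $z\in\Lambda$, then $nz\in\Lambda$ for all $n\Ge1$, and so $\U z\subset\Lambda$. Thus $\Lambda$ is a linear subspace.
\end{proof}

For $B\in M\otimes N$, let $\Left(B)\subset M$ be the finite-dimensional space of all $(1\otimes\lambda)(B)$, where $\lambda$ is a linear form on $N$. It is the smallest subspace $V$ with $B\in V\otimes N$. Let $M[\Lambda]$ be the largest submodule of $M$ with $\Ch(M[\Lambda])\subset\{\Lambda\}$.

\begin{lemma}\label{lem:split}
Let $M$ and $N$ be pure of type $d$, and let $B\in M\otimes N$ satisfy $\tau(EB)\Le d$. Then
$$B\in\bigoplus_\Lambda M[\Lambda]\otimes N[\Lambda],$$
where $\Lambda$ runs over the $d$-dimensional cones that are linear subspaces.
\end{lemma}

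\begin{proof}
Let $M(\Lambda)$ be the largest submodule of $M$ with $\Lambda\notin\Ch(M(\Lambda))$. Then $M/M(\Lambda)$ is $\Lambda$-pure, and
$$\bigcap_{\Lambda'\ne\Lambda}M(\Lambda')=M[\Lambda],\qquad\bigcap_{\Lambda'}M(\Lambda')=0,$$
the second equality by purity. The same holds for $N$.

Let $B_\Lambda$ be the image of $B$ in $M\otimes N/N(\Lambda)$. Since $N$ embeds in the finite direct sum of the $N/N(\Lambda)$, we have $\Left(B)=\sum_\Lambda\Left(B_\Lambda)$. By Lemma~\ref{lem:sum}, the image of $B$ in $M/M(\Lambda')\otimes N/N(\Lambda)$ is zero unless $\Lambda'=\Lambda$ and $\Lambda$ is linear. Hence $\Left(B_\Lambda)\subset M[\Lambda]$, and $B_\Lambda=0$ if $\Lambda$ is not linear. By symmetry,
$$B\in\Big(\sum_{\Lambda\ \text{linear}}M[\Lambda]\Big)\otimes\Big(\sum_{\Lambda'\ \text{linear}}N[\Lambda']\Big).$$
Both sums are direct by purity. The component of $B$ in $M[\Lambda]\otimes N[\Lambda']$ is the image of $B$ under an $E$-linear map, so it generates a module of type at most $d$. Since $M[\Lambda]$ is $\Lambda$-pure and $N[\Lambda']$ is $\Lambda'$-pure, Lemma~\ref{lem:sum} shows that this component vanishes for $\Lambda\ne\Lambda'$.
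\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
For $d=0$, every element is $T$-finite, and for $d=m$, we can take $\ff=0$. So let $0<d<m$. By Lemma~\ref{lem:split} with $E=D$, we may assume that $B\ne0$ and
$$\Ch(M)=\Ch(N)=\{\Lambda\}$$
for a linear subspace $\Lambda$. Let $\ff\subset T$ be its annihilator. By symmetry, it is enough to show that $\ff$ is a foliation and that $\Left(B)\subset M_\ff$. A linear characteristic variety does not by itself imply this (see Example~\ref{ex:heat}), and we will use the weighted filtrations.

\smallskip\noindent\emph{Step 1: coordinates.}
Replace $\Delta$ by a generic basis of its $\mathbb Q$-span. Then $\Sigma(M)\cup\Sigma(N)$ meets $\{\xi_1=\ldots=\xi_d=0\}$ only at the origin. Thus $\gr M$ and $\gr N$ are finite over $\U[\xi_1,\ldots,\xi_d]$. So $M$ and $N$ are finitely generated over
$$R=\U[\partial_1,\ldots,\partial_d],$$
and their good filtrations are also good over $R$. The space $\ff$ has a basis $\delta_{d+1},\ldots,\delta_m$ of the form \eqref{eq:basis}.

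The $R$-torsion submodule of $M$ is stable under each $\partial_j$. Indeed, $Au=0$ gives $A\partial_ju=-[\partial_j,A]u$, and $[\partial_j,A]\in R$. This submodule has type less than $d$ over $R$, hence over $D$, and so it is zero. Thus $M$, and likewise $N$, is torsion-free over $R$.

Fix $j>d$, and let $\delta=\delta_j$, $\eta=\sigma(\delta)$ and $E=R[\delta]$. Then $M$ and $N$ are finitely generated $E$-modules of type $d$. They are pure because they are torsion-free over $R$, and $\tau(EB)\Le d$. For the weights $p=q=1$, the characteristic variety of $M$ over $E$ is the image of $\Sigma(M)$ under the projection to the coordinates $(\xi_1,\ldots,\xi_d,\eta)$. Therefore
\begin{equation}\label{eq:unitweights}
\Ch(M)=\big\{\{\eta=0\}\big\}\qquad\text{over $E$, when }p=q=1.
\end{equation}

\smallskip\noindent\emph{Step 2: the Newton polygon.}
Let $0\ne u\in\Left(B)$. Since $M$ has finite rank over $R$, there is an operator
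$$L=\sum_{k=0}^rA_k\delta^k,\qquad A_k\in R,\quad A_r\ne0,\qquad Lu=0.$$
Choose $r$ minimal; then $r\Ge1$. With $\ord$ denoting the usual order in $R$, we claim that
\begin{equation}\label{eq:regular}
\ord A_k\Le\ord A_r\qquad\text{for all }k.
\end{equation}
Suppose not, and write in lowest terms
$$\frac pq=\max_{k<r,\ A_k\ne0}\frac{\ord A_k-\ord A_r}{r-k}>0.$$
Filter $E$ with the weights $p$ and $q$. Then $\sigma(L)$, as a polynomial in $\eta$, has at least two nonzero terms. So it has an irreducible homogeneous factor $h$ that involves $\eta$ and is not a multiple of $\eta$.

Let $\mathcal R$ be the skew field of fractions of $R$. In the Ore extension $\mathcal R[\delta]$, the annihilator of $u\in\mathcal R\otimes_RM$ is generated by $L$. Hence, if $P\in E$ kills $u$, there are $0\ne A\in R$ and $P'\in E$ with $AP=P'L$. Since $\sigma(A)$ does not involve $\eta$, $h$ divides $\sigma(P)$. Thus the $d$-dimensional hypersurface $\{h=0\}$ belongs to $\Ch(Eu)$.

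By Lemma~\ref{lem:split}, applied with these weights, all members of $\Ch(Eu)$ are linear subspaces. So, up to a scalar, $h=\eta-\ell(\xi_1,\ldots,\xi_d)$ for a nonzero linear form $\ell$. As $h$ is homogeneous, $p=q=1$. This contradicts \eqref{eq:unitweights} and proves \eqref{eq:regular}.

\smallskip\noindent\emph{Step 3: finiteness along $\delta$.}
Extend $\ord$ to $\mathcal R$ by $\ord(A^{-1}A')=\ord A'-\ord A$. The derivation $[\delta,\cdot\,]$ does not raise the order on $R$, nor therefore on $\mathcal R$. The elements $u,\delta u,\ldots,\delta^{r-1}u$ form a basis of $\mathcal R\otimes_REu$. By \eqref{eq:regular}, the set of vectors whose coordinates in this basis have order at most $0$ is stable under $\delta$. So it contains $\delta^nu$ for all $n$.

On the other hand, $Eu$ is finitely generated over $R$ and embeds in $\mathcal R\otimes_REu$. Taking a common right denominator $A$ for the coordinates of its generators, we see that all coordinates of its elements lie in $RA^{-1}$. The elements of $RA^{-1}$ of order at most $0$ form a finite-dimensional $\U$-space. Hence $\dim_\U\U[\delta]u<\infty$.

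\smallskip\noindent\emph{Step 4: integrability.}
Let $M'=D\Left(B)$. By Step~3 and Lemma~\ref{lem:finite}, applied to each foliation $\U\delta_j$, every $\delta_j$ acts locally finitely on $M'$, and $\Sigma(M')\subset\Lambda$. Since $\tau(M')=d$, we have $\Sigma(M')=\Lambda$.

Gabber's theorem \cite{Gabber} states that, for a finitely generated module over a filtered ring whose graded ring is a commutative Noetherian $\mathbb Q$-algebra, the radical ideal of the characteristic variety is closed under the Poisson bracket. So $[\delta_j,\delta_k]\in\ff$. Thus $\ff$ is a foliation and the $\delta_j$ commute. If $V\subset M'$ is finite-dimensional and stable under some of the $\delta_k$, then $\U[\delta_j]V$ is finite-dimensional and stable under these and $\delta_j$. By induction, $M'\subset M_\ff$.
\end{proof}

\subsection{The structure of strongly connected groups}

We can now prove the main result.

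\begin{theorem}\label{thm:main}
Let $G\subset\GL_n(\U)$ be a strongly connected LDAG of type $d$, and let $H$ be its Zariski closure. There are distinct foliations $\ff_1,\ldots,\ff_r$ of codimension $d$, with $r\Ge0$, for which the following hold.
\begin{enumerate}
\item $G/Z(G)\cong Q_1\times\ldots\times Q_r$, where $Q_i$ is $\ff_i$-constant and strongly connected of type $d$.
\item There are pairwise commuting closed subgroups $H_i\subset H$, where $H_i$ is $\ff_i$-constant and strongly connected of type $d$, such that
$$G\cdot Z(H)=H_1\cdots H_r\cdot Z(H).$$
\end{enumerate}
\end{theorem}

We first prove (1), using the adjoint action as in the case of type $0$ \cite{Buium,KP}. Let $\A=\U\{G\}$, and let $M$ be the quotient of $M_G$ by its largest submodule of type less than $d$. Then $M$ is pure of type $d$ and $a_d(M)=a_d(M_G)$. Let $\pi:\mm\to M$ be the projection. Its kernel is a differential ideal of $\A$.

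\begin{lemma}\label{lem:hopf}
A differential Hopf ideal $J\subset\A$ that is contained in $\Ker\pi$ is zero.
\end{lemma}

\begin{proof}
By Cartier's theorem \cite[\S11.4]{Waterhouse}, $\A/J$ is reduced. So it is the coordinate ring of a closed subgroup $G'$. The module $M_{G'}=\mm/(\mm^2+J)$ maps onto $M$. Hence $G'$ has the same type and typical dimension as $G$, and $G'=G$.
\end{proof}

The group $G$ acts on $\A$ by $(g\cdot f)(x)=f(g^{-1}xg)$. This induces an action on $M_G$, and hence on $M$, by automorphisms of $D$-modules. The action on $M$ comes from a $D$-linear coaction $M\to\A\otimes M$. Subtracting the map $u\mapsto1\otimes u$, we obtain a $D$-linear map
$$\beta:M\to\mm\otimes M,\qquad \beta(u)(g)=g\cdot u-u.$$

\begin{lemma}\label{lem:kernel}
The kernel of the action of $G$ on $M$ is $Z(G)$.
\end{lemma}

\begin{proof}
Central elements act trivially. Conversely, let $z$ act trivially. The entries of $z^{-1}Xz-X$ generate a differential Hopf ideal, namely that of the centralizer of $z$. They have the form $z\cdot f-f$ with $f\in\mm$, so they lie in $\Ker\pi$. By Lemma~\ref{lem:hopf}, they are zero.
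\end{proof}

\begin{proposition}\label{prop:coaction}
We have
$$\beta(M)\subset\bigoplus_\ff\A_\ff\otimes M_\ff,$$
where $\ff$ runs over the foliations of codimension $d$.
\end{proposition}

\begin{proof}
Let $M_1=\bigoplus_\ff M_\ff$. Each $M_\ff$ is preserved by all automorphisms of $M$, so $M/M_1$ is a comodule. The map
$$b=(\pi\otimes1)\beta:M\to M\otimes M$$
is $D$-linear, so its image has type at most $d$. By Theorem~\ref{thm:tensor}, $b(M)\subset M\otimes M_1$.

Consider the functions $(1\otimes\lambda)\beta(u)$, where $u\in M$ and $\lambda$ is a linear form on $M/M_1$. They lie in $\Ker\pi$ by what we have just shown. They generate the Hopf ideal of the kernel of the action on $M/M_1$. This ideal is differential, because
$$\partial_i\big((1\otimes\lambda)\beta(u)\big)=(1\otimes\lambda)\beta(\partial_iu)+(1\otimes\lambda')\beta(u),\qquad\lambda'=\partial_i\circ\lambda-\lambda\circ\partial_i.$$
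By Lemma~\ref{lem:hopf}, it is zero. Thus $\beta=\sum_\ff\beta_\ff$ with $D$-linear maps $\beta_\ff:M\to\mm\otimes M_\ff$.

Fix $\ff$, and let $W=\beta_\ff(M)$. Evaluation at $g\in G$ is a $D$-linear map $W\to M_\ff$, and these maps are jointly injective. Choose $g_1,\ldots,g_k$ so that the image $W'$ of $W$ in $M_\ff^k$ has the largest possible value of $a_d$. For any further $g$, the image of $W$ in $M_\ff^{k+1}$ maps onto $W'$ with a kernel of type less than $d$. This kernel is zero by purity. Hence $W\cong W'$, and so $W=W_\ff$.

By Lemma~\ref{lem:finite}, $W$ is spanned by elements $w$ killed by $\ff$, and we can write $w=\sum f_i\otimes v_i$ with linearly independent $v_i\in M^\ff$. For $\delta\in\ff$, we have $0=\delta w=\sum\delta(f_i)\otimes v_i$. So $f_i\in\A^\ff$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The functions $(1\otimes\lambda)\beta(u)$, for $u\in M$ and $\lambda$ a linear form on $M$, are constant on the cosets of $Z(G)$. By Lemma~\ref{lem:kernel}, their set of common zeros is $Z(G)$. The proof of Proposition~\ref{prop:coaction} shows that their span is spanned by functions each of which is killed by some foliation of codimension $d$. Since the Kolchin topology is Noetherian, finitely many of the latter functions cut out $Z(G)$.

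Group these functions according to their foliations $\ff_1,\ldots,\ff_r$. Lemma~\ref{lem:constant}(1) gives representations
$$\rho_i:G\to\GL_{n_i}(\U^{\ff_i}).$$
They are trivial on $Z(G)$. If $g$ lies in all their kernels, then $f(g)=f(e)=0$ for each chosen function $f$. Hence $\bigcap_i\Ker\rho_i=Z(G)$. Discard the trivial $\rho_i$, and let $Q_i=\rho_i(G)$. These groups are strongly connected of type $d$, and $\Ch(M_{Q_i})=\{\ff_i^\perp\}$.

It remains to show that $G$ maps onto $Q_1\times\ldots\times Q_r$. By induction, $\rho'=(\rho_2,\ldots,\rho_r)$ maps $G$ onto $Q'=Q_2\times\ldots\times Q_r$. The group
$$Q=G/(\Ker\rho_1\cdot\Ker\rho')$$
is a quotient of both $Q_1$ and $Q'$. Therefore
$$\Ch(M_Q)\subset\{\ff_1^\perp\}\cap\{\ff_2^\perp,\ldots,\ff_r^\perp\}=\varnothing.$$
So $\tau(Q)<d$, and $Q$ is trivial because $G$ is strongly connected. Thus $G=\Ker\rho_1\cdot\Ker\rho'$, and $(\rho_1,\rho')$ is surjective.
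\end{proof}

For (2), we lift the factors $Q_i$ to $H$.

\begin{lemma}\label{lem:lift}
Let $H$ be a connected linear algebraic group over $\U$, and let $Q\subset H/Z(H)$ be a connected $\ff$-constant closed subgroup. Then $Q$ is the image of an $\ff$-constant closed subgroup of $H$.
\end{lemma}

\begin{proof}
Let $F=\U^\ff$. Write $Z(H)=Z_s\times Z_u$, where $Z_s$ is diagonalizable and $Z_u$ is a vector group. Let $H'=H/Z_u$, so that $H/Z(H)=H'/Z_s$. We lift $Q$ first to $H'$ and then to $H$.

Decompose a faithful representation of $H'$ into weight spaces for $Z_s$. The determinants on these spaces are characters of $H'$ whose common kernel meets $Z_s$ in a finite group. Already $\dim Z_s$ of them have this property; let $H''$ be their common kernel. By comparing dimensions, we see that $H''\to H/Z(H)$ is surjective with finite kernel, and so it is finite \'etale. Let $Q'$ be the preimage of $Q$ in $H''$. We claim that $Q'$ is $\ff$-constant.

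We have $\U\{Q\}=\U\otimes_F\U\{Q\}^\ff$. So the algebraic coordinate ring $\U[H/Z(H)]$ maps into $\U\otimes_F\B_0$ for some finitely generated $F$-subalgebra $\B_0\subset\U\{Q\}^\ff$. In characteristic zero, every finite \'etale cover of the base change of a variety to a larger algebraically closed field comes from a finite \'etale cover of that variety \cite[XIII.4.6]{SGA1}. Hence
$$(\U\otimes_F\B_0)\otimes_{\U[H/Z(H)]}\U[H'']\cong\U\otimes_F\B_1$$
for a finite \'etale $\B_0$-algebra $\B_1$. This ring maps to $\U\{Q'\}$. For $\delta\in\ff$, the composite of $\B_1\to\U\{Q'\}$ with $\delta$ is a derivation that vanishes on $\B_0$, so it is zero. Thus the image of $\U[H'']$ consists of $\ff$-finite functions. Since it generates $\U\{Q'\}$ differentially, the claim follows from Lemma~\ref{lem:constant}(2).

As $H'$ is affine and $Z_u$ is a vector group, the map $H\to H'$ has a section $s$, a morphism of varieties with $s(e)=e$. Let
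$$c(x,y)=s(x)s(y)s(xy)^{-1}\in Z_u.$$
On $Q'\times Q'$, the coordinates of $c$ are $\U$-linear combinations of $F$-valued functions. So $c(Q'\times Q')$ lies in a finite-dimensional $F$-subspace $V\subset Z_u$. Since $V$ is central, $s(Q')V$ is a subgroup of $H$. It is closed, because it corresponds to $Q'\times V$ under the isomorphism of varieties $H\cong H'\times Z_u$. Its coordinate ring is $\U\{Q'\}\otimes\U\{V\}$, all of whose elements are $\ff$-finite. So it is $\ff$-constant, and it maps onto $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Zariski density, $Z(G)=G\cap Z(H)$. So we may regard $Q_1\times\ldots\times Q_r$ as the image of $G$ in $H/Z(H)$. Lift $Q_i$ by Lemma~\ref{lem:lift}. The lift has type $d$, by Lemma~\ref{lem:constant}(3) and because it maps onto $Q_i$. Let $H_i$ be its strong identity component. Since $Q_i$ is strongly connected, $H_i$ still maps onto $Q_i$. Thus
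$$G\cdot Z(H)=H_1\cdots H_r\cdot Z(H).$$

Let $i\ne j$. The commutator of $h\in H_i$ and $h'\in H_j$ is a commutator of elements of $G$, and it is trivial in $H/Z(H)$. So it lies in $Z(G)$, and the commutator map $H_i\times H_j\to Z(G)$ is a homomorphism in each variable. Let $C$ be the abstract group generated by its values. For $h'_1,\ldots,h'_k\in H_j$, consider the image of the homomorphism
$$H_i^k\to Z(G),\qquad(h_1,\ldots,h_k)\mapsto[h_1,h'_1]\cdots[h_k,h'_k].$$
It is trivial or strongly connected of type $d$, and its typical dimension is at most that of $G$. Choose $k$ and the $h'_l$ so that $a_d$ of the cotangent module of this image is maximal. By strong connectedness, adding a further $h'$ does not enlarge the image. So the image is $C$.

Thus $C$ is a quotient of $H_i^k$, and so it is closed and $\ff_i$-constant. By symmetry, it is also $\ff_j$-constant. Hence $\Ch(M_C)=\varnothing$ and $\tau(C)<d$. Being a quotient of a strongly connected group of type $d$, $C$ is trivial.
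\end{proof}

\begin{corollary}\label{cor:derived}
In the situation of Theorem~\ref{thm:main}:
\begin{enumerate}
\item $[G,G]=[H_1,H_1]\cdots[H_r,H_r]$. In particular, if $G$ is perfect, it is a product of pairwise commuting normal $\ff_i$-constant subgroups.
\item The spaces $\ff_i^\perp$ are the members of $\Ch(M_{G/Z(G)})$, so the $\ff_i$ are determined by $G$. If no member of $\Ch(M_G)$ is a linear subspace, then $G$ is commutative.
\end{enumerate}
\end{corollary}

\begin{proof}
The groups $G$ and $H_1\cdots H_r$ have the same commutators, since they agree modulo $Z(H)$. The Kolchin closure of $[H_i,H_i]$ lies in $G\cap H_i$ and is normalized by $G$. This gives (1). For (2), note that $M_{G/Z(G)}=\bigoplus_iM_{Q_i}$ embeds in $M_G$.
\end{proof}

\begin{remark}
Let $P=H_1\cdots H_r\cdot Z(H)$. Since $G\supset[P,P]$, the group $G$ is the preimage of a closed subgroup of a commutative quotient of $P$. So $G$ is described by the constant groups $H_i$ and by commutative data.
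\end{remark}

Linearity is not needed for the first part of the theorem. For the embedding of general differential algebraic groups in algebraic groups, see \cite{Pillay}. The reduction below uses Buium's method of prolongations \cite{Buium}.

\begin{corollary}\label{cor:nonlinear}
Let $G$ be a strongly connected Kolchin-closed subgroup of an arbitrary algebraic group over $\U$, of type $d\Ge1$. Then Theorem~\ref{thm:main}(1) holds for $G$.
\end{corollary}

\begin{proof}
Let $G^{(s)}$ be the Zariski closure of the $s$th prolongation of $G$. The maps $G^{(s+1)}\to G^{(s)}$ are surjective with unipotent kernels. Let $N_s\subset G^{(s)}$ be the kernel of the largest affine quotient. It is central and anti-affine. In characteristic zero, an anti-affine group of abelian rank $g$ and toric rank $t$ has dimension at most $2g+t$ \cite[\S2]{Brion}. So $\dim N_s$ is bounded independently of $s$.

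The preimages of the $N_s$ in $G$ form a descending chain of closed central subgroups, which stabilizes at a subgroup $N$. The prolongations of $N$ have bounded dimension, so $\tau(N)\Le0$. Moreover, $G/N$ is a strongly connected LDAG of type $d$. If $z\in G$ is central modulo $N$, then $x\mapsto[z,x]$ is a homomorphism $G\to N$, which is trivial because $d\Ge1$. So $G/Z(G)$ is the quotient of $G/N$ by its center, and the theorem applies.
\end{proof}

The following examples show that the center and the hypothesis of strong connectedness are needed, and that several foliations can occur. In both, $m=2$.

\begin{example}\label{ex:heat}
Let $V=\{u\in\U\mid\partial_2u=\partial_1^2u\}$ be the group of solutions of the heat equation (see \cite{CSJH,Suer}). The module $M_V=D/D(\partial_1^2-\partial_2)$ is pure of type $1$, so $V$ is strongly connected. Its characteristic variety is the line $\xi_1=0$. If $V$ were $\ff$-constant with $\ff\ne0$, we would therefore have $\ff=\U\partial_1$. This is impossible, because $M_V$ is free over $\U[\partial_1]$.

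Now let the multiplicative group of the $\Delta$-constants act on $V$ by scalars. The semidirect product is connected of type $1$, has trivial center, and is directly indecomposable. It contains $V$, so it is not $\ff$-constant for any $\ff\ne0$. Thus connectedness alone does not suffice in Theorem~\ref{thm:main}.
\end{example}

\begin{example}
Let $F_1$ and $F_2$ be the fields of constants of $\partial_2$ and $\partial_1$, respectively, and let $0\ne P\in D$. The matrices
$$\begin{pmatrix}1&a_1&a_2&c\\0&1&0&b_1\\0&0&1&b_2\\0&0&0&1\end{pmatrix},\qquad a_i,b_i\in F_i,\quad P\partial_1\partial_2(c)=0,$$
form a strongly connected unipotent group $G$ of type $1$. Here $G/Z(G)\cong F_1^2\times F_2^2$, and we can take for $H_i$ the Heisenberg group over $F_i$. The center of $G$ maps onto the group of solutions of the arbitrary equation $P(u)=0$.
\end{example}

\section{Parameterized Picard--Vessiot Extensions}\label{sec:PPV}

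\subsection{Definitions and Structure}

Let $\Delta'=\{\partial\}\cup\Delta$, and let $k$ be a $\Delta'$-field with $k^\partial=\U$, for instance $k=\U(x)$. A \emph{PPV-extension} for the system
\begin{equation}\label{eq:system}
\partial Y=AY,\qquad A\in\Mn_n(k),
\end{equation}
is a $\Delta'$-field $K=k\langle Z\rangle$ with $Z\in\GL_n(K)$, $\partial Z=AZ$ and $K^\partial=\U$. Its \emph{PPV-group} $G$ is the group of $\Delta'$-automorphisms of $K$ over $k$. The formula $g(Z)=Z[g]$ identifies $G$ with a closed subgroup of $\GL_n(\U)$.

We use two standard facts. First, closed subgroups of $G$ correspond bijectively to intermediate $\Delta'$-fields, and normal ones correspond to PPV-extensions of $k$ \cite{CSGalois}. Second, every representation $\rho$ of $G$ comes from a system over $k$ \cite{GGO}: there is an invertible matrix $Z_\rho$ over $K$ such that $g(Z_\rho)=Z_\rho\,\rho(g)$ for all $g\in G$.

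\begin{definition}
The system \eqref{eq:system} is \emph{isomonodromic along $\ff$} if $Z$ can be chosen so that
$$\delta(Z)Z^{-1}\in\Mn_n(k)\qquad\text{for all }\delta\in\ff.$$
\end{definition}

In other words, \eqref{eq:system} is part of a completely integrable system in the directions of $\partial$ and $\ff$ (see \cite[Proposition~3.9]{CSGalois} and \cite{GO}). Since
\begin{equation}\label{eq:gauge}
g\big(\delta(Z)Z^{-1}\big)=\delta(Z)Z^{-1}+Z\,\delta([g])[g]^{-1}Z^{-1},
\end{equation}
the condition on $Z$ is equivalent to $G\subset\GL_n(\U^\ff)$. Hence a compositum of systems that are isomonodromic along foliations of codimension $d$ has a PPV-group of type at most $d$. We now prove the converse, up to two corrections.

\subsection{Differential Type and Isomonodromy}

\begin{theorem}\label{thm:ppv}
Let $K$ be a PPV-extension of $k$ whose PPV-group $G$ has type $d\Ge0$. There are $\Delta'$-fields
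$$k\subset k_0\subset k_1\subset K$$
and distinct foliations $\ff_1,\ldots,\ff_r$ of codimension $d$ with the following properties.
\begin{enumerate}
\item $k_0$ is a PPV-extension of $k$ whose group has type less than $d$. If $G$ is strongly connected, then $k_0=k$.
\item $k_1$ is the compositum of the PPV-extensions of $r$ systems over $k_0$, the $i$th of which is isomonodromic along $\ff_i$. The group of $k_1$ over $k_0$ is the direct product of the groups of these systems.
\item The group of $K$ over $k_1$ is the center of the group of $K$ over $k_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k_0$ and $k_1$ be the fixed fields of the strong identity component $G_0$ and of $Z(G_0)$. Then (1) and (3) hold. Apply Theorem~\ref{thm:main}(1) to $G_0$, and let
$$\rho_i:G_0\to Q_i\subset\GL_{n_i}(\U^{\ff_i})$$
be the projections. Choose $Z_i\in\GL_{n_i}(K)$ with $g(Z_i)=Z_i\rho_i(g)$ for all $g\in G_0$. By \eqref{eq:gauge}, the matrices $\partial(Z_i)Z_i^{-1}$ and $\delta(Z_i)Z_i^{-1}$, for $\delta\in\ff_i$, are fixed by $G_0$. So they have entries in $k_0$. Thus $Z_i$ is a fundamental matrix of a system over $k_0$ that is isomonodromic along $\ff_i$ and has group $Q_i$.

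The subgroup of $G_0$ that fixes $k_0\langle Z_1,\ldots,Z_r\rangle$ is $\bigcap_i\Ker\rho_i=Z(G_0)$. So this field is $k_1$, and its group over $k_0$ is $Q_1\times\ldots\times Q_r$.
\end{proof}

The theorem can be applied again to $k_0$, and the process stops after at most $d+1$ rounds at a finite extension of $k$. Each round has only one commutative step, whatever the derived length of the solvable radical of $G$. When the two corrections are absent, we obtain an exact interpretation of the differential type.

\begin{corollary}
Suppose that $G$ is strongly connected and has trivial center. Then $\tau(G)$ is the least $d$ such that $K$ is generated over $k$ by the solutions of finitely many systems that are isomonodromic along foliations of codimension $d$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:ppv}, $k_0=k$ and $k_1=K$. Minimality follows from the remark after \eqref{eq:gauge}.
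\end{proof}

\subsection{Examples}

\begin{example}
The central step in Theorem~\ref{thm:ppv} cannot be omitted. Let $m=2$, and let $K=\U\langle y\rangle$, where $y$ is a $\Delta'$-generic solution of $\partial_2y=\partial_1^2y$ and $\partial$ is zero on $\U$. The elements $\partial^i\partial_1^jy$ are algebraically independent and generate $K$, so $K^\partial=\U$. Let $a=\partial y$ and $k=\U\langle a\rangle$. Then $K$ is a PPV-extension of $k$ for the equation $\partial y=a$, and its group is the group $V$ of Example~\ref{ex:heat}.

Every nonzero submodule of $M_V$ has type $1$ and is torsion-free over $\U[\partial_1]$. So no nontrivial quotient of $V$ is $\ff$-constant with $\ff\ne0$. Thus the group has type $1$, but no nontrivial system whose solutions lie in $K$ is isomonodromic along a nonzero foliation.
\end{example}

\begin{example}[Iterated integrals]
Let $a_1,a_2\in k$, and consider
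$$\partial y_1=a_1,\qquad\partial y_2=a_2,\qquad\partial y_3=a_1y_2.$$
The PPV-group $G$ consists of unipotent upper triangular $3\times3$ matrices. Suppose that the group of $k\langle y_1,y_2\rangle$ over $k$ is $V_1\times V_2$, where $V_1,V_2\subset\Ga$ are strongly connected of type $d$. Taking commutators, we see that the group $W\subset\Ga$ of $k\langle y_1,y_2,y_3\rangle$ over $k\langle y_1,y_2\rangle$ contains all products $v_1v_2$ with $v_i\in V_i$.

The module $M_{V_i}$ is pure and is generated by the coordinate $u_i$. If $\tau(W)\Le d$, then $u_1\otimes u_2$ generates a module of type at most $d$. By Theorem~\ref{thm:tensor}, $u_1$ and $u_2$ are then $\ff$-finite for one and the same foliation $\ff$ of codimension $d$. Hence either $\tau(W)>d$, or $V_1$ and $V_2$ are constant along a common foliation of codimension $d$.

In particular, let $d=m-1$, and suppose that there is no such common foliation. Then $W=\Ga$, and the iterated integral $y_3$ is $\Delta$-differentially transcendental over $k\langle y_1,y_2\rangle$, although $y_1$ and $y_2$ are $\Delta$-differentially algebraic over $k$.
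\end{example}

\end{document}
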